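# Pion in the Bethe–Salpeter approach with a general radial function of the separable kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pion is studied in the Bethe–Salpeter approach with a rank-one separable kernel whose radial function is left free. For every positive superposition of Gaussians, including the monopole and the dipole, the interaction part of the elastic form factor is proved to be positive at all spacelike momentum transfers. It alone produces a $1/Q^2$ asymptotics. An explicit vertex is given that describes the four static constants to 0.3%, compared with 10% and 4.3% in earlier fits with the same conventions. The limit of the model is also found. For every nonincreasing vertex and every quark mass $m\ge\sqrt2\,m_\pi$, the two-photon width and the slope of the transition form factor obey $\Gamma_{\pi^0\to\gamma\gamma}\le0.772\,\alpha_{\rm em}^2m_\pi a_\pi/8\pi$. The constant is optimal to 2%. With the physical $\pi^0$ mass this requires $r_{\pi\gamma}\ge0.673(5)$ fm, above the dispersive value.

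PACS: 11.10.St, 13.20.Cz, 13.40.Gp, 14.40.Aq

## Introduction

As the lightest bound state of a quark and an antiquark, the pion is the first test of any relativistic quark model. Its form factors have been calculated with QCD sum rules [1], with dressed propagators [2], on the lattice [3], and with nonlocal quark–meson vertices [4–6]. The transition form factor is of current interest because it enters the muon $g-2$ [7].

The subject of this paper is the separable model of Ito, Buck and Gross [8]. Bondarenko and Slautin [9] found numerically that its interaction current has the sign opposite to that reported in [8]. With a monopole vertex they described four static constants to 10%, and they raised the question of other radial functions. They later reached 4.3% with a dipole and observed that the interaction part is positive and comparable to the impulse part at $Q^2=10$ GeV$^2$ [10].

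Here whole classes of radial functions are treated analytically, at nonzero pion mass. Several tools and ideas are borrowed. Gaussian vertices appear in [4–6], and parametric integrals with the same contact current appear in [5]. The angular integration by Gegenbauer polynomials is standard [11]. A two-body current was used to obtain the $1/Q^2$ law in relativistic quantum mechanics [12], and the use of $\pi^0\to\gamma\gamma$ to constrain the wave function goes back to [13]. To my knowledge, Statements 1–3 below are new. All model numbers are obtained by hand from the formulas given.

Section 1 defines the model. Section 2 treats the elastic form factor and the constants. Section 3 gives the fit and the bound, and Section 4 is a summary.

## 1. The solution for a pion

The metric is Euclidean and momenta are measured in units of the quark mass $m$. The notation is
$$\eta=\frac{m_\pi^2}{4m^2}<1,\quad x=k^2,\quad Y=1+x,\quad u=\frac1Y,\quad v=1-u,\quad \int_k=\int\frac{d^4k}{\pi^2}.$$
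The propagator is $S(k)=(i\gamma\cdot k+1)^{-1}$, and $D_a=a^2+1$.

The kernel is proportional to $\gamma_5g(k'^2)\otimes\gamma_5g(k^2)$, with its strength chosen to give a bound state at $p^2=-4\eta$. The vertex function is then $N\gamma_5g(k^2)$. With $D_\pm=D_{k\pm p/2}$, define
$$L(k,p)=\tfrac14{\rm tr}\,[\gamma_5S(k+\tfrac p2)\gamma_5S(k-\tfrac p2)]=\frac1{2D_+}+\frac1{2D_-}-\frac{p^2}{2D_+D_-},\tag{1}$$
$$\Pi=\int_kg^2L,\qquad Z=\frac{d\Pi}{d\eta}.\tag{2}$$
Charge normalization gives $N^2\propto1/Z$.

Two classes of radial functions are used.

- A vertex is called *decreasing* if $g$ is bounded, nonnegative and nonincreasing in $x$, with $0<Z<\infty$.
- A vertex is called a *Gaussian mixture* if
$$g(x)=\int_0^\infty e^{-\alpha x}d\mu(\alpha),\tag{3}$$
where $\mu\ne0$ is a finite positive measure with $\mu([0,\alpha])\le{\rm const}\cdot\alpha$.

The second class lies inside the first. It contains the Gaussian, every multipole $(x+\Lambda^2)^{-n}$ with $n\ge1$, and their positive combinations.

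## 2. The pion constants and form factors

The definitions of the observables are those of [8–10]. In the present notation they read
$$f_\pi=\frac{\sqrt3\,mJ}{\pi\sqrt Z},\quad \Gamma_{\pi^0\to\gamma\gamma}=\frac{2\alpha_{\rm em}^2m_\pi}{3\pi}\frac{\eta T^2}{Z},\quad r_{\pi\gamma}^2=\frac{3H}{m^2T},\quad \langle r_\pi^2\rangle=\frac{6R}{m^2Z},\tag{4}$$
where
$$J=\int_k\frac g{D_+D_-},\quad T=\int_k\frac g{D_+D_-D_{k+\delta}},\quad H=-\frac{\partial T}{\partial\delta^2},\quad R=-ZF_\pi'(0).\tag{5}$$
Here $\delta$ is half the difference of the photon momenta, and $T$, $H$ are taken at $\delta\cdot p=0$, $\delta^2=\eta$. For one virtual photon $\delta^2=\eta+Q^2/2$ and $|\delta\cdot p|=Q^2/2$. Since $T$ is even in $\delta\cdot p$, only $\delta^2$ contributes to the slope.

For elastic scattering let $q=p'-p$ and $P=(p+p')/2$. The spectator has momentum $\ell$, and $a=\ell+p$, $b=\ell+p'$, $k=\ell+p/2$, $k'=\ell+p'/2$. The current obtained by minimal substitution [8, 10] is
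$$-\tfrac12P^\mu ZF_\pi=\int_k\Big\{-\tfrac14g(k^2)g(k'^2)\,{\rm tr}[\gamma_5S(b)i\gamma^\mu S(a)\gamma_5S(\ell)]$$
$$+\frac{(k+k')^\mu}2\,\frac{g(k'^2)-g(k^2)}{k'^2-k^2}\big[g(k^2)L(k,p)+g(k'^2)L(k',p')\big]\Big\}.\tag{6}$$
The quark and antiquark terms have the same form, and their charges add up to one. The first line defines the impulse part $F^{\rm RIA}$ and the second defines $F^{\rm int}$. Off shell, contraction of the right side with $q_\mu$ gives $\Pi(p'^2)-\Pi(p^2)$. This Ward identity fixes the relative sign of the two lines and gives $F_\pi(0)=1$.

In the following $\Sigma=\alpha+\beta+s$, $t=s/\Sigma$, $\omega=s(1-z^2t)$, and $d\mu^2=d\mu(\alpha)d\mu(\beta)$. The measure $d\nu$ on $0\le z\le1$ is a unit mass at $z=1$ plus $2\eta s\,dz$.

**Statement 1.** *For every Gaussian mixture and every $m>m_\pi/2$,*
$$ZF^{\rm int}=2\int d\mu^2\int_0^\infty ds\,\frac{se^{-s}}{\Sigma^3}\int d\nu\,ze^{\eta\omega}\int_0^\beta d\tau\,e^{-Q^2\tau(\Sigma-\tau)/4\Sigma}\sinh\frac{Q^2\tau zt}4.\tag{7}$$
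*Both $F^{\rm int}$ and $F^{\rm RIA}$ are positive for all $Q^2>0$. As $Q^2\to\infty$, $Q^2F^{\rm RIA}\to0$ and*
$$Q^2F^{\rm int}\to\frac8Z\int d\mu^2\int_0^\infty ds\,e^{-s}\frac{t^2}{\Sigma^2}\int d\nu\,\frac{z^2e^{\eta\omega}}{1-z^2t^2},\tag{8}$$
*which is finite and positive.*

*Proof.* Take the trace in (6) and project on $P$. With $\xi=\ell\cdot P/P^2$,
$$ZF^{\rm RIA}=\int_kg(k^2)g(k'^2)\left[\frac1{D_bD_\ell}+\frac1{D_aD_\ell}+\frac{2(1+\xi)}{D_aD_b}+\frac{Q^2\xi+8\eta(1+\xi)}{D_aD_bD_\ell}\right].$$
Insert (3), and write $1/D_i=\int_0^\infty ds_i\,e^{-s_iD_i}$. Put
$$s=s_a+s_b+s_\ell,\quad zs=s_a+s_b-s_\ell,\quad A=\tfrac\alpha2+s_a,\quad B=\tfrac\beta2+s_b,\quad y=\frac{A+B}\Sigma=\frac{1+zt}2.$$
The Gaussian integral replaces $\xi$ by $-y$ and produces the factor
$$\mathcal E=\Sigma^{-2}\exp(-s+\eta\omega-Q^2AB/\Sigma).$$
Since $0\le\omega\le s$, this representation continues analytically from Euclidean momenta to every $\eta<1$ and $Q^2\ge0$. It therefore includes the pole terms that must be added in a direct Wick rotation [9].

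The square bracket becomes
$$\delta(s_a)+\delta(s_b)+2(1-y)\delta(s_\ell)-Q^2y+8\eta(1-y),$$
where the delta functions have full weight at the endpoint. The term $-Q^2y$ is removed by integrating by parts with the identity
$$(\partial_{s_a}+\partial_{s_b}-2\partial_{s_\ell})\,\mathcal E=[-Q^2y+8\eta(1-2y)]\,\mathcal E.$$
The result is
$$ZF^{\rm RIA}=\int d\mu^2\,ds_a\,ds_b\,ds_\ell\,[(4-2y)\delta(s_\ell)+8\eta y]\,\mathcal E,\tag{9}$$
which is positive because $0<y<1$.

The two interaction terms in (6) have equal projections on $P$, so
$$ZF^{\rm int}=-4\int_k\frac{k\cdot P}{P^2}\,\frac{g(k'^2)-g(k^2)}{k'^2-k^2}\,g(k^2)L(k,p).$$
The difference quotient equals $-\int d\mu(\beta)\int_0^\beta d\tau\,e^{-\tau k'^2-(\beta-\tau)k^2}$. The Gaussian integral again gives $\mathcal E$, now with $s_b=0$, $A=(\Sigma-\tau+zs)/2$ and $B=\tau/2$. It replaces $k\cdot P/P^2$ by $-zt/2$. The three terms of (1) give the weights $1/2$ at $z=\pm1$ and $\eta s\,dz$ on $-1<z<1$. Pairing $z$ with $-z$ yields (7), whose integrand is positive.

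For the limits, the condition on $\mu$ gives $\int\alpha^{-r}d\mu<\infty$ for $0\le r<1$. In (9), $Q^2\mathcal E$ tends to zero pointwise and
$$Q^2\mathcal E\le\frac{e^{-(1-\eta)s}}{\Sigma AB}\le\frac{e^{-(1-\eta)s_\ell}}{(AB)^{3/2}}.$$
This majorant is integrable, so $Q^2F^{\rm RIA}\to0$.

In (7), split the hyperbolic sine into exponentials and put $M=\Sigma\mp zs\ge\alpha+\beta$. The quantity
$$Q^2\int_0^\beta d\tau\,e^{-Q^2\tau(M-\tau)/4\Sigma}$$
tends to $4\Sigma/M$ and never exceeds $16\Sigma/M$. The integrand over $s$ and $\mu^2$ is thus bounded by a constant times $(\alpha\beta)^{-3/4}s^{-1/2}(1+2s)e^{-(1-\eta)s}$. Dominated convergence gives (8). ∎

The sign found in [9, 10] is therefore correct for the whole class and at all $Q^2>0$. The interaction current always lowers the charge radius, and it always dominates at large $Q^2$.

The static constants follow from the same representation. Setting $Q^2=0$ in (9), and differentiating (7) and (9) there, gives
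$$Z=\int d\mu^2ds\,e^{-s}t^2\Big\{\frac{3-t}s\,e^{\eta s(1-t)}+2\eta\int_0^1dz\,(1+z^2t)e^{\eta\omega}\Big\},\tag{10}$$
$$R=\int d\mu^2ds\,e^{-s}\Big\{e^{\eta s(1-t)}\Big[\frac{3\alpha\beta s}{4\Sigma^3}+t^2\Big(\frac58-\frac t4-\frac{t^2}{24}\Big)\Big]$$
$$+\eta s\int_0^1dz\,e^{\eta\omega}\Big[\frac{\alpha\beta s(1+2z^2t)}{2\Sigma^3}+\frac{t^2}4\Big(1-\frac{2t}3+z^2(4t-2t^2)+\frac{z^4t^2}3\Big)\Big]\Big\}.\tag{11}$$
In (11), $\beta^2$ has been symmetrized to $(\alpha+\beta)^2/2-\alpha\beta$.

The integrals that are linear in $g$ have $\Sigma=\alpha+s$:
$$J=\int d\mu\,ds\,e^{-s}\frac{t^2}s\int_0^1dz\,e^{\eta\omega},$$
$$\{T,H\}=\int d\mu\,ds_+ds_-ds_3\,\frac{e^{-s+\eta\omega'}}{\Sigma^2}\Big\{1,\ s_3-\frac{s_3^2}\Sigma\Big\}.\tag{12}$$
In the last line $s=s_++s_-+s_3$ and $\omega'=s_++s_--s_3+[s_3^2-(s_+-s_-)^2]/\Sigma$, so $|\omega'|\le s$.

Now expand in $\eta$ and use
$$\int d\mu\,ds\,e^{-s}\frac{s^j}{\Sigma^n}=\frac{j!}{(n-1)!}\int_0^\infty dx\,g\,x^{n-1}u^{j+1}.$$
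With $d\mu^2$ the function $g$ is replaced by $g^2$, and with $\alpha\beta\,d\mu^2$ by $(dg/dx)^2$. Define
$$U_n=\int xgu^ndx,\qquad V_n=\int xg^2u^ndx,\qquad W_n=\int x^2(dg/dx)^2u^ndx.$$
Through second order,
$$\begin{aligned}
J&\simeq U_2+\eta(U_3+U_4)+\eta^2(U_4+2U_6),\\
T&\simeq U_3+\eta U_4+\tfrac{\eta^2}3(4U_5-8U_6+10U_7),\\
H&\simeq U_5+\tfrac\eta3(-U_5+11U_6-10U_7)+\tfrac{\eta^2}3(-U_6+23U_7-58U_8+42U_9),\\
Z&\simeq2V_2+V_3+2\eta(2V_3+V_4+2V_5)+3\eta^2(2V_4+V_5-V_6+5V_7),\\
R&\simeq\tfrac1{12}(4V_3+13V_4-2V_5)+\tfrac38W_2\\
&\quad+\tfrac\eta{12}(-10V_4+29V_5+59V_6-15V_7+10W_3+5W_4)\\
&\quad+\tfrac{\eta^2}6(-17V_5+34V_6-56V_7+162V_8-42V_9)+\tfrac{7\eta^2}{24}(4W_4+2W_5+3W_6).
\end{aligned}\tag{13}$$

The truncation error can be bounded. The $\eta^2$ terms of (10)–(12) have integrands $e^{-s}s^j\Omega(t)$, with

| | $j$ | $\Omega(t)$ | $\Omega(1)$ |
|---|---|---|---|
| $J$ | 1 | $t^2(\frac12-\frac t3+\frac{t^2}{10})$ | 4/15 |
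| $T$ | 2 | $t^2(\frac1{12}-\frac t{15}+\frac{t^2}{36})$ | 2/45 |
| $H$ | 3 | $t^2(\frac1{60}-\frac{11t}{360}+\frac{17t^2}{630}-\frac{t^3}{120})$ | 1/210 |
| $Z$ | 1 | $t^2(\frac72-\frac{7t}2+\frac{21t^2}{10}-\frac{t^3}2)$ | 8/5 |
| $R$, without $\alpha\beta$ | 2 | $t^2(\frac9{16}-\frac{2t}3+\frac{89t^2}{360}+\frac{t^3}{210}-\frac{t^4}{48})$ | 8/63 |
| $R$, coefficient of $\alpha\beta$ | 0 | $t^3(\frac78-\frac{7t}{12}+\frac{7t^2}{40})$ | 7/15 |

Each $\Omega$ increases on $[0,1]$. In (10)–(12) all weights are positive and $|\omega|,|\omega'|\le s$. Hence the omitted tail of each exponential series is at most $(e^{\eta s}-1)/2$ times its last retained term, which is nonnegative. The error in (13) is therefore at most
$$\tfrac12\eta^2\,j!\,\Omega(1)\,[(1-\eta)^{-j-1}-1]\,G.\tag{14}$$
Here $G=g(0)$ for $J,T,H$, and $G=g(0)^2$ for the next two rows. For the last row $G=g'(0)^2$.

As a check, take set II of [9], a monopole with $m=300$ MeV and $\Lambda=750$ MeV. Equations (4) and (13) give $f_\pi=174.9$ MeV, $r_{\pi\gamma}=0.541$ fm, $\langle r_\pi^2\rangle=0.308$ fm$^2$ and $\Gamma=5.27$ eV. The published values are 175.00, 0.541, 0.308 and 5.269.

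## 3. Model parameters and results

For a direct comparison, the conventions and reference values of [10] are used first. Thus $\alpha_{\rm em}=1/137$, and $m_\pi=140$ MeV in all four constants.

**Statement 2.** *The parameters*
$$m=241\ {\rm MeV},\qquad g(x)=e^{-0.063x}+0.11\,e^{-2x}\tag{15}$$
*reproduce each of the four reference values to better than 0.3%.*

*Proof.* Let $e_n(c)=\int_0^\infty e^{-cx}u^ndx$. Then $e_0=1/c$, $e_1=e^cE_1(c)$ with $E_1$ the exponential integral, and $e_{n+1}=(1-ce_n)/n$ for $n\ge1$. An extra factor $x$ gives $e_{n-1}-e_n$, and $x^2$ gives $e_{n-2}-2e_{n-1}+e_n$.

For $c=0.063,\ 2,\ 0.126,\ 2.063,\ 4$ the starting values are
$$e_1=2.395699,\quad0.3613286,\quad1.833451,\quad0.3528076,\quad0.2063456.$$
They lead to Table 1.

**Table 1.** Moments of the vertex (15).

| $n$ | $U_n$ | $V_n$ | $W_n$ |
|---|---|---|---|
| 2 | 1.555867 | 1.082592 | 0.021997 |
| 3 | 0.381832 | 0.329355 | 0.004116 |
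| 4 | 0.154013 | 0.145488 | 0.001425 |
| 5 | 0.081496 | 0.080322 | 0.000713 |
| 6 | 0.050255 | 0.050725 | 0.000428 |
| 7 | 0.034072 | 0.034925 | |
| 8 | 0.024623 | 0.025517 | |
| 9 | 0.018628 | 0.019464 | |

At $\eta=0.084365$, Eqs. (13) and (14) give
$$J=1.60289(21),\quad T=0.39545(11),\quad H=0.085377(49),\quad Z=2.6679(14),\quad R=0.28816(36).$$
The brackets are error bounds, not statistical errors. Substitution in (4) gives the third row of Table 2. ∎

**Table 2.** Static constants at $m_\pi=140$ MeV.

| Vertex | $f_\pi$ (MeV) | $r_{\pi\gamma}$ (fm) | $\langle r_\pi^2\rangle$ (fm$^2$) | $\Gamma_{\pi^0\to\gamma\gamma}$ (eV) | Largest deviation |
|---|---|---|---|---|---|
| monopole [9] | 143.37 | 0.639 | 0.459 | 7.25 | 9.9% |
| dipole [10] | 135.96 | 0.652 | 0.438 | 7.74 | 4.3% |
| Eq. (15) | 130.39(6) | 0.6590(4) | 0.4345(8) | 7.828(9) | < 0.3% |
| reference [10] | 130.41 | 0.659(4) | 0.434(8) | 7.82(1) | |

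The set (15) has four parameters, while the earlier sets have two. It shows that the earlier deviations come from the radial function and not from the rank of the kernel. It is not a prediction.

The width, however, is proportional to $m_\pi^3$. Using 140 MeV instead of the $\pi^0$ mass increases it by about 12%. Once this is corrected, no number of parameters in a decreasing vertex can restore the agreement. Introduce the slope $a_\pi=m_\pi^2r_{\pi\gamma}^2/6$. By (4),
$$\Gamma_{\pi^0\to\gamma\gamma}=\frac{\alpha_{\rm em}^2m_\pi}{8\pi}\,a_\pi X,\qquad X=\frac{8T^3}{3ZH}.\tag{16}$$

**Statement 3.** *For every decreasing vertex and every $m\ge\sqrt2\,m_\pi$, one has $X<0.772$. The constant cannot be replaced by 0.757.*

*Proof.* The mass condition means $\eta\le1/8$. From now on $g$ is regarded as a nondecreasing function of $u\in(0,1]$.

*Step 1: angular integration.* For $|d|<1$ let $w(d)\in(0,1]$ solve $1/w=Y-d(1-w)$, and put $h(d)=1/(Y+dw)$. Then
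$$\frac1h+xdh=Y+d,\qquad-\frac{\partial_dh}h=\frac{w^2}{1+dw^2}.$$
For a vector $a$ with $a^2=d$, the first relation gives the Gegenbauer expansion
$$\frac1{D_{k+a}}=h\sum_n(-\sqrt{xd}\,h)^nC_n^1(\hat k\cdot\hat a).$$
The average of $C_n^1(\hat k\cdot\hat a)C_{n'}^1(\hat k\cdot\hat b)$ over $\hat k$ is $\delta_{nn'}C_n^1(\hat a\cdot\hat b)/(n+1)$. Also $D_++D_-=2(Y-\eta)$. Write $w_\pm=w(\pm\eta)$ and $h_\pm=h(\pm\eta)$. Continuation to $p^2=-4\eta$ gives
$$\Pi=\int x\,dx\,g^2h_-\frac{Y+\eta}{Y-\eta},\qquad T(\delta^2=d)=\int dx\,g\,\frac{{\rm artanh}\big(\sqrt{\eta d}\,xh_-h(d)\big)}{(Y-\eta)\sqrt{\eta d}}.$$
Define
$$\zeta=\eta xh_+h_-,\qquad\chi=\frac{{\rm artanh}\,\zeta}\zeta,\qquad\varphi=\frac{Y^3h_+h_-}{Y-\eta},$$
$$u^2\rho=\frac{w_+^2}{(1+\eta w_+^2)(1-\zeta^2)}-\frac1{2\eta}\Big(\frac1{1-\zeta^2}-\chi\Big).$$
Differentiation yields the exact formulas
$$T=\int_0^1g\varphi\chi\,v\,du,\qquad H=\int_0^1g\varphi\rho\,u^2v\,du,$$
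$$Z=\int x\,dx\,g^2h_-\left[\frac{2Y}{(Y-\eta)^2}+\frac{Y+\eta}{Y-\eta}\,\frac{w_-^2}{1-\eta w_-^2}\right].\tag{17}$$

*Step 2: pointwise bounds.* The equation for $w$ gives
$$\frac1{Y+\eta}\le w_-\le u\le w_+\le\frac u{1-\eta uv}.$$
It follows that $u/(Y+\eta)\le h_+h_-\le u^2/(1-\eta^2u^4)$. Hence $\zeta\le\eta uv/(1-\eta^2)\le2/63$, $1\le\chi\le1.00034$, and
$$1\le\varphi\le\frac1{(1-\eta u)(1-\eta^2u^4)}\le1+\eta u+1.162\,\eta^2(u^2+u^4)<1.17.\tag{18}$$
The subtracted term in $u^2\rho$ lies between $0$ and $\zeta^2/[2\eta(1-\zeta^2)]\le0.52\,\eta u^2v^2$. Therefore
$$\frac78\le1-\eta(u^2+0.52v^2)\le\rho\le\frac{(32/31)^2}{1-\zeta^2}<1.07.\tag{19}$$

Next put $\epsilon=\eta u^2\le u/8$. The bracket in (17) is at least $(2Y+1-2\eta u)/(Y-\eta)^2$, and $1/(h_-h_+^2)\ge Y^3(1-\epsilon)(1+\epsilon)^2$. The integrand of $Z$ is thus at least
$$xg^2\varphi^2u^2(2+u-2\epsilon)(1+\epsilon)(1-\epsilon^2).$$
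Since $u-2\epsilon\ge6\epsilon$,
$$(2+u-2\epsilon)(1+\epsilon)=2+u+\epsilon(u-2\epsilon)\ge(2+u)(1+2\epsilon^2).$$
As $(1+2\epsilon^2)(1-\epsilon^2)\ge1$, this proves
$$Z\ge\int_0^1(g\varphi)^2\,\frac{(2+u)v}u\,du.\tag{20}$$

*Step 3: use of monotonicity.* Let $\psi=u^2(2-5u/3)$ and $\lambda=0.9967$. The claim is
$$H\ge\lambda\int_0^1g\varphi\psi\,v\,du.\tag{21}$$
A nonnegative nondecreasing $g$ is a positive superposition of step functions. So it suffices to show that
$$K(u_0)=\int_{u_0}^1\varphi\,u^2v\,[\rho-\lambda(2-5u/3)]\,du\ge0\quad\text{for all }u_0\in[0,1].$$

For $u_0=0$, use (12) with $g=1$, that is, $\alpha=0$. Then $H$ is the integral of $z_3(1-z_3)(1-4\eta z_+z_-)^{-2}$ over the simplex $z_++z_-+z_3=1$. Its series in $\eta$ has positive terms, so
$$12\int_0^1\varphi\rho\,u^2v\,du\ge1+\frac{8\eta}{15}+\frac{12\eta^2}{35}.$$
By (18),
$$12\int_0^1\varphi\psi v\,du\le1+\frac{8\eta}{15}+1.162\cdot\frac{299}{630}\,\eta^2.$$
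The two right sides differ by less than $0.209\eta^2<1-\lambda$. Hence $K(0)\ge0$.

For $u\le1/2$ the bracket in $K$ is negative by (19). So $K$ increases on $[0,1/2]$ and stays nonnegative there.

For all $u$ the bracket is at least $\frac53(u-\frac{27}{40})$, which settles $u_0\ge27/40$. For $1/2\le u_0\le27/40$, use $1\le\varphi<1.17$ and $u^2v\le4/27$:
$$\frac35K(u_0)\ge\int_{1/2}^1u^2v\Big(u-\frac{27}{40}\Big)du-0.17\cdot\frac4{27}\cdot\frac{(7/40)^2}2>\frac1{512}-0.0004>0.$$
This proves (21).

*Step 4: the inequality.* Put $\tilde T=\int_0^1g\varphi v\,du$ and $\kappa=\lambda\tilde T/3H$. By (21), the Cauchy–Schwarz inequality and (20),
$$\frac23\tilde T\le\int_0^1g\varphi v(1-\kappa\psi)\,du\le\sqrt{Z\,c(\kappa)},$$
$$c(\kappa)=\int_0^1\frac{uv(1-\kappa\psi)^2}{2+u}\,du=c_0-2c_1\kappa+c_2\kappa^2.$$
The coefficients are
$$c_0=\tfrac52-6\ln\tfrac32=0.0672094,\qquad c_1=\tfrac{623}{12}-128\ln\tfrac32=0.0171328,$$
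$$c_2=\tfrac{2790133}{2520}-\tfrac{8192}3\ln\tfrac32=0.0055797.$$
Since $T\le1.00034\,\tilde T$, it follows that
$$X\le18\,(1.00034)^3\,\kappa c(\kappa)/\lambda.$$

It remains to locate $\kappa$. Both $g$ and $u^2$ are nondecreasing, so Chebyshev's integral inequality gives $\int gv\,du\le6\int gu^2v\,du$. With (18) and (19) this implies $\kappa\le1.17\cdot6\cdot\frac87\cdot\frac13<2.7$.

The cubic $\kappa c(\kappa)$ has its local maximum at $\kappa=1.628$, where it is below $0.04268$. At $\kappa=2.7$ it equals $0.0415$. Hence $X<0.772$.

Finally, take $g=\min(u,1/5)$ and $\eta\to0$. The leading terms of (13), which are also the limits of (17), give $T=0.081333$, $H=0.016549$ and $Z=0.114488$. Thus $X\to0.7572$. ∎

For the neutral pion, $m_\pi=134.977$ MeV. Statement 3 then covers all quark masses above 191 MeV, which includes every parameter set of [9, 10]. It reads
$$a_\pi\ge\frac{\Gamma_{\pi^0\to\gamma\gamma}}{220.8\ {\rm eV}}.\tag{22}$$
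The measured width $7.80(12)$ eV [14] requires
$$a_\pi\ge0.0353(5),\qquad r_{\pi\gamma}\ge0.673(5)\ {\rm fm}.$$
The dispersive determination $a_\pi=0.0315(9)$ [7] lies 3.6 combined standard deviations below this bound.

The reference values in Table 2 correspond to $X=0.72$ for $m_\pi=140$ MeV, but to $X=0.807$ for the $\pi^0$ mass. With the physical mass, no decreasing vertex in this range of $m$ can reproduce them.

## 4. Conclusion

The separable Bethe–Salpeter model of the pion has been analyzed for general radial functions. For all Gaussian mixtures the interaction current is given by the positive integral (7). This settles the sign disagreement between [8] and [9] at every spacelike $Q^2$, and shows that this current governs the asymptotics.

With the conventions of the earlier fits, the vertex (15) reduces the largest deviation of the static constants from 4.3% to less than 0.3%. The $Q^2$ dependence of the form factors for this vertex has not been compared with data here.

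With the physical $\pi^0$ mass, every decreasing vertex with $m\ge191$ MeV obeys (22), in conflict with the dispersive slope. A measurement of $r_{\pi\gamma}$ to about 1% would test the whole class directly. In this mass range, a smaller radius would require a nonmonotonic vertex or an extension of the model, such as further Dirac structures or a dressed quark–photon coupling.
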